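\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}

\title{SDP representation of the convex hull of a cubic constraint over a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convex hull of one quadratic constraint intersected with a polytope is second order cone representable. We show that conic representability extends to degree three and stops there. For every cubic polynomial $g$ and every polytope $P$, in any dimension, the convex hull of $\{x\in P \mid g(x)=b\}$ is semidefinite (SDP) representable for all but finitely many values of $b$. The same holds for the inequalities $g(x)\ge b$ and $g(x)\le b$. No assumption on curvature is made. For convex envelopes there are no exceptions: we give an explicit SDP formulation of the convex envelope of any cubic over any polytope. Both statements are false in degree four. The proofs locate the extreme points face by face, as Dey, Santana and Wang did for a bipartite bilinear constraint, and then cover them by finitely many SDP-representable subsets of the feasible region.
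\end{abstract}

\section{Introduction: One-row sets of polynomial programs}\label{sec:intro}

Given a polytope $P\subseteq\R^n$, a real polynomial $g$ and $b\in\R$, consider the \emph{one-row sets}
\begin{equation}\label{eq:S}
S=\{x\in P\mid g(x)=b\},\qquad S^{\ge}=\{x\in P\mid g(x)\ge b\},\qquad S^{\le}=\{x\in P\mid g(x)\le b\}.
\end{equation}
Their convex hulls are the strongest convex relaxations that can be derived from one nonlinear row of a polynomial program together with its linear constraints. A closely related object is the convex envelope of $g$ over $P$, whose epigraph is
\begin{equation}\label{eq:env}
\mathcal{E}(g,P)=\conv\{(x,z)\in P\times\R\mid z\ge g(x)\}.
\end{equation}
To use these sets in a conic solver, one needs a conic formulation of them. A set is \emph{SDP-representable} if it is a projection of the solution set of finitely many linear matrix inequalities (LMIs). It is \emph{SOCP-representable} if second order cone constraints suffice.

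Dey, Santana and Wang~\cite{DSW} proved that $\conv(S)$ is SOCP-representable when $g$ is bipartite bilinear and $P$ is a box. Santana and Dey~\cite{SD} extended this to all quadratics and all polytopes. To our knowledge, it has remained open whether any conic representation exists for general cubics, even in the case of~(\ref{eq:env}). Convexity alone does not provide one, since there are compact convex semialgebraic sets that are not SDP-representable~\cite{Sshadows}. In this paper we take up this question.

\section{Our results}

\subsection{Convex hull of a cubic constraint}

The idea of~\cite{DSW} is to work with the extreme points of the one-row set. Short feasible segments show that most points are not extreme. The remaining points are grouped by the face of $P$ on which they lie, each group is convexified separately, and the pieces are joined by a disjunction. We follow the same plan.

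Let $\deg g\le 3$ and let $F$ be a face of $P$ of dimension $k\ge1$, where $F=P$ is allowed. Identify $\aff(F)$ with $\A=\{x\in\R^{k+1}\mid x_0=1\}$, and let $c$ be the cubic form on $\R^{k+1}$ that equals $g-b$ on $\A$. We write $c(\cdot,\cdot,\cdot)$ for the symmetric trilinear form with $c(x,x,x)=c(x)$, and
$$H_x=c(x,\cdot,\cdot)$$
for the symmetric matrix that is one sixth of the Hessian of $c$ at $x$. Let $\A_\C=\{x\in\C^{k+1}\mid x_0=1\}$. We say that $b$ is \emph{regular} if, for every such face $F$, it is not a critical value of the polynomial $g$ restricted to $\A_\C$. Equivalently, for every such face,
\begin{equation}\label{eq:reg}
\text{the linear form } c(x,x,\cdot) \text{ is nonzero for every } x\in\A_\C .
\end{equation}

\begin{theorem}\label{thm:row}
Let $P$ be a polytope and let $g$ have degree at most three. All but finitely many $b\in\R$ are regular. If $b$ is regular, then:
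\begin{enumerate}
\item[(i)] If an extreme point $x$ of $\conv(S^\ge)$ lies in the relative interior of a face $F$ with $\dim F\ge1$, then $c(x)=0$, and $H_x$ is nonsingular with exactly one positive eigenvalue.
\item[(ii)] $\conv(S)$, $\conv(S^\ge)$ and $\conv(S^\le)$ are SDP-representable.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm:row} in Section~\ref{sec:row}.

\begin{remark}
For a quadratic, the signature of the Hessian is constant on a face, so each face is either discarded or convexified as a whole. For a cubic, the signature of $H_x$ varies within the face. Extreme points may accumulate where $H_x$ drops rank, and by an arbitrary amount. This happens at the origin for $x_{n+1}=x_1^3+\dots+x_n^3$. Most of the proof of part (ii) is spent on such points.
\end{remark}

\begin{remark}\label{rem:open}
There are at most $\sum_F2^{\dim F}$ values of $b$ that are not regular. We do not know whether part (ii) holds at these values. We also do not know whether second order cones suffice. The proof of part (ii) uses compactness and gives no bound on the size of the formulation.
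\end{remark}

The general criteria of Helton and Nie~\cite{HN} do not yield Theorem~\ref{thm:row}, because they ask for strictly positive curvature or for sos-concave defining polynomials. The SOCP criterion of Scheiderer~\cite{Ssmooth} also asks for strictly positive curvature. The case $n=2$ follows from Scheiderer's theorem on convex hulls of curves~\cite{Scurves}. Recent representations of hyperbolicity cones~\cite{KN,Netzer} require a hyperbolic polynomial, which $c$ need not be.

We borrow two tools. The first is the passage from a positive semidefinite factorization of valid inequalities to an extended formulation~\cite{Yannakakis,GPT}. The second is Scheiderer's way of finding such factorizations as sums of squares in a tensor product~\cite{Scurves,Ssmooth}, of which we use an elementary version related to the order units of~\cite{BSS}. The new ingredients are two identities for cubic forms, (\ref{eq:idA}) and (\ref{eq:idB}) below, and an argument that removes the multipliers from them.

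\subsection{Convex envelope of a cubic}

For envelopes we need no regularity, and the formulation is explicit. Let $\gamma=\max_{x\in P}g(x)$. For each nonempty face $F$, let $\nabla^2_Fg$ be the Hessian of $g$ restricted to $\aff(F)$, and define
$$K_F=\{(x,z)\mid x\in F,\ \nabla^2_Fg(x)\succeq0,\ g(x)\le z\le\gamma\}.$$
The Hessian condition is void when $F$ is a vertex.

\begin{theorem}\label{thm:env}
For every polytope $P$ and every $g$ of degree at most three,
$$\mathcal{E}(g,P)=\conv\Big(\bigcup_FK_F\Big)+\{(0,z)\mid z\ge0\}.$$
Each $K_F$ is represented by linear inequalities and two LMIs of order $\dim F+1$. Hence $\mathcal{E}(g,P)$ is SDP-representable, with at most two LMIs of order at most $n+1$ for each face.
\end{theorem}

We prove Theorem~\ref{thm:env} in Section~\ref{sec:env}. The two LMIs are essentially those that Ahmadi and Zhang~\cite{AZ} introduced to find \emph{local} minima of unconstrained cubics. The decomposition by faces turns them into a global convexification. The earlier results on envelopes of cubics that we know of concern special classes. These include multilinear functions over boxes~\cite{Rikun}, bivariate cubics over rectangles~\cite{Loc20}, and bivariate polynomials over polygons under additional conditions~\cite{Loc10}.

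\subsection{Degree four}

Neither theorem extends to quartics, even over a box.

\begin{theorem}\label{thm:quartic}
There is a quartic $q$ for which $\mathcal{E}(q,[0,1]^{20})$ is not SDP-representable. There is a quartic $g$ for which, with $P=[0,1]^{21}$, neither $\conv(S)$ nor $\conv(S^\ge)$ is SDP-representable for any $b\in[0,1]$.
\end{theorem}

This is a short consequence of a theorem of Bodirsky, Kummer and Thom~\cite{BKT}; see Section~\ref{sec:quartic}. Theorems~\ref{thm:env} and~\ref{thm:quartic} settle the question for envelopes: \emph{all polynomials of degree at most $d$ have SDP-representable convex envelopes over all polytopes if and only if $d\le3$.} By Theorem~\ref{thm:row}, the same threshold holds for one-row sets, up to finitely many right-hand sides.

\section{SDP representation of the one-row set: proof of Theorem~\ref{thm:row}}\label{sec:row}

On a face of dimension $k$, the complex critical set of $g$ is defined by $k$ equations of degree at most two. By B\'ezout's theorem it has at most $2^k$ irreducible components, and $g$ is constant on each. This proves the first assertion of the theorem and the count in Remark~\ref{rem:open}. From now on $b$ is regular.

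\subsection{Preliminary results}

\begin{lemma}[{\cite[Chapter 3]{NP}, \cite[Theorem 2.2]{HN}}]\label{lem:closure}
SDP-representability is preserved by finite intersections, affine images, Minkowski sums, conic hulls and dual cones. The convex hull of finitely many nonempty bounded SDP-representable sets is SDP-representable, and a representation is obtained by homogenizing the LMIs of each set.
\end{lemma}

The next lemma is due to Tawarmalani and Richard~\cite{TR} and is also used in~\cite{DSW}.

\begin{lemma}\label{lem:eq}
$\conv(S)=\conv(S^\ge)\cap\conv(S^\le)$.
\end{lemma}
\begin{proof}
One inclusion is clear. Let $y\in P\setminus\conv(S)$, and choose an affine function $\ell$ with $\ell(y)\le0$ and $\ell>0$ on $S$. The convex set $P\cap\{\ell\le0\}$ misses $S$, so $g-b$ has a constant nonzero sign on it. Hence $\ell>0$ on $S^\ge$ or on $S^\le$, and $y$ is outside the convex hull of that set.
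\end{proof}

In the remaining statements we fix a face $F$ of dimension $k\ge1$, with $\A$, $c$ and $H_x$ as above.

\begin{lemma}\label{lem:lines}
Let $p,x\in\A_\C$. Suppose that the linear forms $c(p,p,\cdot)$, $c(p,x,\cdot)$, $c(x,x,\cdot)$ are equal to $\alpha\lambda$, $\mu\lambda$, $\beta\lambda$ for one linear form $\lambda$ and scalars $\alpha,\mu,\beta$. Then $\mu^2=\alpha\beta\ne0$.
\end{lemma}
\begin{proof}
By (\ref{eq:reg}), $\alpha\beta\neq0$. If $\mu^2\neq\alpha\beta$, the binary form $\alpha s^2+2\mu st+\beta t^2$ has two distinct projective roots. One of them has $s+t\ne0$, and we scale it so that $s+t=1$. Then $y=sp+tx\in\A_\C$ satisfies $c(y,y,\cdot)=0$, contrary to (\ref{eq:reg}).
\end{proof}

\begin{lemma}\label{lem:CS}
Let $x,e\in\R^{k+1}$. Suppose that $H_x$ has at most one positive eigenvalue and $c(x,e,e)>0$. Then there is a unique positive semidefinite matrix $G_x$ such that, for all $u$,
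\begin{equation}\label{eq:G}
\|G_xu\|^2=\frac{c(x,e,u)^2}{c(x,e,e)}-c(x,u,u).
\end{equation}
If $c(x,e,u)=0$, then $\|G_xu\|^2=-c(x,u,u)$ and $G_x^2u=-H_xu$.
\end{lemma}
\begin{proof}
The form $H_x$ is nonpositive on the hyperplane $\{u\mid c(x,e,u)=0\}$, since otherwise it would be positive definite on a plane. Applying this to $u-\frac{c(x,e,u)}{c(x,e,e)}e$ shows that the right-hand side of (\ref{eq:G}) is a positive semidefinite quadratic form. Let $G_x$ be the square root of its matrix.
\end{proof}

\subsection{Proof of part (i) of Theorem~\ref{thm:row}}

\begin{proposition}\label{prop:extreme}
Let $x$ be an extreme point of $\conv(S^\ge)$ in the relative interior of $F$. Then $c(x)=0$, and $H_x$ is nonsingular with exactly one positive eigenvalue.
\end{proposition}
\begin{proof}
If $c(x)>0$, then $S^\ge$ contains a neighborhood of $x$ in $\A$, so $x$ is not extreme. Hence $c(x)=0$. By (\ref{eq:reg}), the gradient of $c$ along $\A$ is nonzero at $x$. Let $T=\{u\mid u_0=0,\ c(x,x,u)=0\}$ be the tangent space. For $u\in T$,
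\begin{equation}\label{eq:line}
c(x+\tau u)=3\tau^2c(x,u,u)+\tau^3c(u).
\end{equation}
If $c(x,u,u)>0$, then $x\pm\tau u\in S^\ge$ for small $\tau$, which is impossible. So $H_x$ is nonpositive on $T$, and therefore on the hyperplane $T+\R x$. Thus $H_x$ has at most one positive eigenvalue.

Suppose that $H_xv=0$ with $v\ne0$. Since $H_xx\ne0$, the vector $u=v-v_0x$ is nonzero. It lies in $T$ and satisfies $c(x,u,u)=0$. If $c(u)=0$, then by (\ref{eq:line}) the set $S^\ge$ contains a segment centered at $x$, a contradiction. Otherwise there is a small $\tau$ for which $y=x+\tau u$ is an interior point of $S^\ge\cap F$ in $\A$. As $x$ is extreme, some nonconstant affine function $\ell$ on $\A$ is nonnegative on $S^\ge\cap F$ and vanishes at $x$. By the Lagrange multiplier rule, $\ell$ vanishes on $x+T$. So $\ell$ attains its minimum over $S^\ge\cap F$ at the interior point $y$, again a contradiction.

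Hence $H_x$ is nonsingular. It is indefinite because $x^\top H_xx=0$.
\end{proof}

\subsection{Proof of part (ii) of Theorem~\ref{thm:row}}

Define
\begin{align*}
L&=\{x\in\A\mid c(x)\ge0,\ H_x\text{ has at most one positive eigenvalue}\},\\
L^\circ&=\{x\in L\mid c(x)>0,\ \det H_x\neq0\}.
\end{align*}
The set $L$ is closed. The set $L^\circ$ is a slice of what is called the positive index cone of $c$ in~\cite{Wilson}. Our aim is the following local statement.

\begin{proposition}\label{prop:local}
Let $\bar x$ lie in the closure of $L^\circ$, with $c(\bar x)=0$. Then there are a cube $U\subseteq\A$ centered at $\bar x$ and an SDP-representable set $K$ such that
$$L\cap U\ \subseteq\ K\ \subseteq\ \{y\in U\mid c(y)\ge0\}.$$
\end{proposition}

The boundary of $L$ has two parts, one where $c$ vanishes and one where $\det H$ vanishes. They give rise to two families of inequalities that are linear in $x$:
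$$A:=c(p,p,x)\ge0\qquad\text{and}\qquad B:=-c(x,v,v)\ge0,\qquad\text{where } p\in L\cap U,\ H_pv=0 .$$
We will write $A$ and $B$ as sums of squares in which the variables $(p,v)$ and $x$ are separated. These sums of squares will give the set $K$.

\subsubsection{Sums of squares with separated variables}

Fix $\bar x$ as in Proposition~\ref{prop:local}. For a cube $U$ centered at $\bar x$, let the variables range over
\begin{equation}\label{eq:dom}
p\in L\cap U,\qquad v\in\ker H_p\ \text{ with }\ \|v\|\le1,\qquad x\in L\cap U.
\end{equation}
A \emph{kernel} is a finite sum $\sum_i\alpha_i(p,v)\beta_i(x)$, where the $\alpha_i$ and $\beta_i$ are arbitrary bounded real functions. We identify two kernels if they agree for all sufficiently small $U$. Kernels form a commutative ring $\mathcal R$, and every polynomial in $(p,v,x)$ is a kernel.

Let $\Sigma$ be the set of finite sums of squares in $\mathcal R$. It is closed under sums and products. It contains every bounded nonnegative function of $(p,v)$ alone or of $x$ alone, in particular $c(p)$ and $c(x)$. A \emph{multiplier} is a real polynomial $r(p,x)$ with $r(\bar x,\bar x)>0$. For $\sigma\in\Sigma$ define
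$$D(\sigma)=\{\theta\in\mathcal R\mid N\sigma\pm\theta\in\Sigma\text{ for some }N>0\},\qquad I(\sigma)=\{h\in\mathcal R\mid h^2\in D(\sigma)\}.$$

\begin{lemma}\label{lem:calc}
Let $\sigma\in\Sigma$.
\begin{enumerate}
\item[(a)] For every $r\in\mathcal R$ there is $N>0$ with $N\pm r\in\Sigma$. If $r$ is a polynomial in $(p,x)$ that vanishes at $(\bar x,\bar x)$, then every $N>0$ works.
\item[(b)] If $\theta,\theta'\in\Sigma$ and $\theta+\theta'\in D(\sigma)$, then $\theta\in D(\sigma)$.
\item[(c)] $D(\sigma)$ and $I(\sigma)$ are ideals of $\mathcal R$.
\item[(d)] Let $r$ be a multiplier. Then $r\in\Sigma$. If $\theta\in\Sigma$ and $r\theta\in D(\sigma)$, then $\theta\in D(\sigma)$. If $rh\in I(\sigma)$, then $h\in I(\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the identity
\begin{equation}\label{eq:prod}
st\pm\alpha\beta=\tfrac12\big[(s+\alpha)(t\pm\beta)+(s-\alpha)(t\mp\beta)\big].
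\end{equation}

(a) If $|\alpha(p,v)|\le s$ and $|\beta(x)|\le t$ for constants $s,t$, then (\ref{eq:prod}) gives $st\pm\alpha\beta\in\Sigma$. Add these over the terms of $r$. A polynomial vanishing at $(\bar x,\bar x)$ is a linear combination of nonconstant monomials in $p-\bar x$ and $x-\bar x$. For each of them, $st$ can be made arbitrarily small by shrinking $U$.

(b) If $N\sigma-\theta-\theta'\in\Sigma$, then $N\sigma-\theta\in\Sigma$. Also $N\sigma+\theta\in\Sigma$.

(c) Clearly $D(\sigma)$ is closed under addition. By (\ref{eq:prod}),
\begin{equation}\label{eq:mult}
N'\pm r\in\Sigma\ \text{ and }\ N\sigma\pm\theta\in\Sigma\quad\Longrightarrow\quad N'N\sigma\pm r\theta\in\Sigma .
\end{equation}
Together with (a), this shows that $D(\sigma)$ is an ideal. Hence $I(\sigma)$ is closed under multiplication by kernels. It is closed under addition by (b), because $(h+h')^2+(h-h')^2=2h^2+2h'^2$.

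(d) Let $\bar r=r(\bar x,\bar x)$. By (a), $r-\bar r/2\in\Sigma$, so $r\in\Sigma$. For the second claim, apply (b) to $r\theta=(\bar r/2)\theta+(r-\bar r/2)\theta$. For the third, apply the second to $r^2$ and $h^2$.
\end{proof}

The next lemma allows us to divide a sum of squares by a multiplier.

\begin{lemma}\label{lem:div}
Let $\theta\in\mathcal R$, and let $r$ be a multiplier with $\sigma:=r\theta\in\Sigma$. Let $J$ be the ideal of all real polynomials $s$ on $\A\times\A$ with $s(p,x)\,\theta\in D(\sigma)$.
\begin{enumerate}
\item[(a)] $J$ contains every multiplier $r'$ with $r'\theta\in\Sigma$.
\item[(b)] If the polynomials in $J$ have no common zero in $\A_\C\times\A_\C$, then $\theta\in\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $r(r'\theta)=r'\sigma\in D(\sigma)$, so $r'\theta\in D(\sigma)$ by Lemma~\ref{lem:calc}(d).

(b) By Hilbert's Nullstellensatz, $1\in J$. Scale $r$ so that $r(\bar x,\bar x)=1$, and choose $N>0$ with $N\sigma\pm\theta\in\Sigma$. By Lemma~\ref{lem:calc}(a), $1/N\pm(1-r)\in\Sigma$. Now (\ref{eq:mult}) gives $\sigma+(1-r)\theta\in\Sigma$, and this kernel equals $\theta$.
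\end{proof}

\subsubsection{The two families of inequalities}

Let
$$W=\{e\in\R^{k+1}\mid c(\bar x,\bar x,e)>0,\ c(\bar x,e,e)>0\}.$$
This open set is nonempty. Indeed, by (\ref{eq:reg}) there is $e$ with $c(\bar x,\bar x,e)>0$, and then $e+N\bar x\in W$ for large $N$. For $e\in W$, the polynomials
$$a=c(p,p,e),\qquad m=c(p,x,e),\qquad a'=c(x,x,e)$$
are multipliers with a common value at $(\bar x,\bar x)$. For small $U$, the function $c(x,e,e)$ is bounded below on $U$ by a positive constant. So the matrices $G_p$ and $G_x$ of Lemma~\ref{lem:CS}, which depend on $e$, are defined and their entries are kernels.

\begin{proposition}\label{prop:A}
$A\in\Sigma$. Moreover, for all $e\in W$ and $w\in\R^{k+1}$, the polynomial
$$h_{e,w}=c(p,p,e)\,c(x,x,w)-c(x,x,e)\,c(p,p,w)$$
belongs to $I(A)$.
\end{proposition}
\begin{proof}
Let $e\in W$, and put $u=ax-mp$ and $u'=a'p-mx$. Then $c(p,e,u)=0$ and $c(x,e,u')=0$, so Lemma~\ref{lem:CS} gives
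\begin{align*}
\|G_pu\|^2&=-a^2c(p,x,x)+2am\,A-m^2c(p),\\
\|G_xu'\|^2&=-a'^2A+2a'm\,c(p,x,x)-m^2c(x).
\end{align*}
Multiply the first equation by $2a'm$ and the second by $a^2$, and add. The terms in $c(p,x,x)$ cancel. With $r_e=aa'(4m^2-aa')$, we obtain
\begin{equation}\label{eq:idA}
r_e\,A=2a'm\|G_pu\|^2+a^2\|G_xu'\|^2+2a'm^3c(p)+a^2m^2c(x).
\end{equation}
All four terms on the right belong to $\Sigma$. Also, $r_e$ is a multiplier, since $r_e(\bar x,\bar x)=3c(\bar x,\bar x,e)^4$.

Apply Lemma~\ref{lem:div} to $\theta=A$ and any one of the $r_e$. The ideal $J$ contains $r_e$ for all $e\in W$. Suppose that $(p,x)\in\A_\C\times\A_\C$ is a common zero of these polynomials. Since $W$ is open, $r_e(p,x)$ vanishes identically as a polynomial in $e$. The linear forms $c(p,p,\cdot)$ and $c(x,x,\cdot)$ are nonzero by (\ref{eq:reg}), so
$$4\,c(p,x,\cdot)^2=c(p,p,\cdot)\,c(x,x,\cdot).$$
By unique factorization the three linear forms are proportional, and $4\mu^2=\alpha\beta$ in the notation of Lemma~\ref{lem:lines}. This contradicts that lemma. Hence $A\in\Sigma$.

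Now the left-hand side of (\ref{eq:idA}) lies in $D(A)$. By Lemma~\ref{lem:calc}(b) and (d), the entries of $G_pu$ and $G_xu'$ lie in $I(A)$. So do the entries of $H_pu=-G_p^2u$ and $H_xu'=-G_x^2u'$. Therefore
$$m\,h_{e,w}=a'\,c(p,u,w)-a\,c(x,u',w)\in I(A),$$
and Lemma~\ref{lem:calc}(d) removes the factor $m$.
\end{proof}

\begin{proposition}\label{prop:B}
$B\in\Sigma$.
\end{proposition}
\begin{proof}
Let $e\in W$, and put $t=c(x,e,v)$ and $u=mv-tp$. Then $c(x,e,u)=0$. Moreover $c(x,v,p)=0$, because $H_pv=0$. So Lemma~\ref{lem:CS} gives $\|G_xu\|^2=m^2B-t^2A$, that is,
\begin{equation}\label{eq:idB}
m^2B=\|G_xu\|^2+t^2A .
\end{equation}
By Proposition~\ref{prop:A}, the right-hand side is in $\Sigma$. Fix one $e\in W$, and apply Lemma~\ref{lem:div} with $\theta=B$ and $\sigma=m^2B$. Since (\ref{eq:idB}) holds for every choice of $e$, the ideal $J$ contains $c(p,x,e')^2$ for all $e'\in W$.

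We claim that $J$ also contains $h^2$ for every $h=h_{e',w}$. By (\ref{eq:idB}) and Lemma~\ref{lem:calc}(b), the entries of $G_xu$ lie in $I(\sigma)$, and $t^2A\in D(\sigma)$. By Proposition~\ref{prop:A}, $NA-h^2\in\Sigma$ for some $N$. Writing $Nt^2A=(th)^2+t^2(NA-h^2)$, we see that $th\in I(\sigma)$. Hence the entries of
$$m\,h\,G_xv=h\,G_xu+th\,G_xp$$
lie in $I(\sigma)$. By Lemma~\ref{lem:calc}(d), so do the entries of $h\,G_xv$. Now (\ref{eq:G}) gives
$$h^2B=\|h\,G_xv\|^2-\frac{(th)^2}{c(x,e,e)}\in D(\sigma),$$
which proves the claim.

Suppose that $(p,x)\in\A_\C\times\A_\C$ is a common zero of $J$. As $W$ is open, $c(p,x,\cdot)=0$. The vanishing of all $h_{e',w}$ says that $c(p,p,\cdot)$ and $c(x,x,\cdot)$ are proportional. So Lemma~\ref{lem:lines} applies with $\mu=0$, a contradiction. Hence $B\in\Sigma$.
\end{proof}

\subsubsection{From sums of squares to the convex hull}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
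Choose $U$ so small that the representations of $A$ and $B$ as sums of squares hold on the domain (\ref{eq:dom}). Fix $e\in W$, and shrink $U$ further so that $a$, $a'$, $m$, $r_e$ and $c(x,e,e)$ are positive for all $p,x\in U$.

The square of a kernel can be written as $(\sum_i\alpha_i\beta_i)^2=\langle\alpha\alpha^\top,\beta\beta^\top\rangle$. Placing these matrices in diagonal blocks, we obtain positive semidefinite matrix functions of fixed order such that
$$c(p,p,x)=\langle M_1(p,v),Z_1(x)\rangle,\qquad -c(x,v,v)=\langle M_2(p,v),Z_2(x)\rangle$$
on (\ref{eq:dom}). Let $K$ be the set of $y\in U$ for which there exist $Y_1,Y_2\succeq0$ with
\begin{equation}\label{eq:K}
c(p,p,y)=\langle M_1(p,v),Y_1\rangle,\qquad -c(y,v,v)=\langle M_2(p,v),Y_2\rangle
\end{equation}
for all $(p,v)$ as in (\ref{eq:dom}). These equations are linear in $(y,Y_1,Y_2)$, so finitely many of them imply the rest. Thus $K$ is SDP-representable. It contains every $x\in L\cap U$, as we may take $Y_i=Z_i(x)$.

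It remains to show that a point $y\in U$ with $c(y)<0$ is not in $K$. By (\ref{eq:K}), it suffices to find $(p,v)$ as in (\ref{eq:dom}) with $c(p,p,y)<0$ or $c(y,v,v)>0$.

Choose $z\in L^\circ\cap U$. Move along the segment from $z$ to $y$, and let $p$ be the first point at which $c(p)\det H_p=0$. The signature of the Hessian is constant before $p$ is reached, so $p\in L\cap U$. Also $p\neq z$ and $p\ne y$, so
$$y=p+\tau(p-z)\qquad\text{for some }\tau>0.$$
Evaluate (\ref{eq:idA}) at $x=z$. Its last term is positive, and therefore $c(p,p,z)>0$. There are two cases.
\begin{itemize}
\item $c(p)=0$. Then $c(p,p,y)=-\tau\,c(p,p,z)<0$.
\item $H_pv=0$ for a unit vector $v$. Then $p^\top H_zp>0$ and $p^\top H_zv=c(p,z,v)=0$. As $H_z$ is nonsingular with one positive eigenvalue, it follows that $c(z,v,v)<0$. Hence $c(y,v,v)=-\tau\,c(z,v,v)>0$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:row}(ii)]
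Replacing $(g,b)$ by $(-g,-b)$ preserves regularity and exchanges $S^\ge$ and $S^\le$. By Lemmas~\ref{lem:closure} and~\ref{lem:eq}, it is therefore enough to treat $S^\ge$.

For a face $F$ of positive dimension, let $X_F$ be the set of extreme points of $\conv(S^\ge)$ in the relative interior of $F$. By Proposition~\ref{prop:extreme}, $X_F\subseteq L$. Moving a point of $X_F$ slightly in a direction in which $c$ increases gives a point of $L^\circ$. So Proposition~\ref{prop:local} applies at every point of the closure of $X_F$. This closure is compact, and hence it is covered by the interiors of finitely many of the cubes $U$. The corresponding sets $K\cap F$ are bounded and SDP-representable. They are contained in $S^\ge$, and together they contain $X_F$.

Collect these sets over all faces, and add the vertices of $P$ that lie in $S^\ge$. We obtain finitely many bounded SDP-representable subsets of $S^\ge$ whose union contains every extreme point of the compact set $\conv(S^\ge)$. The convex hull of this union is thus $\conv(S^\ge)$, and it is SDP-representable by Lemma~\ref{lem:closure}.
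\end{proof}

\section{Convex envelopes and degree four}

\subsection{Proof of Theorem~\ref{thm:env}}\label{sec:env}

We first locate the extreme points and then describe the pieces.

\begin{proposition}\label{prop:envext}
$\mathcal{E}(g,P)=\conv(\bigcup_FK_F)+\{(0,z)\mid z\ge0\}$.
\end{proposition}
\begin{proof}
The right-hand side is contained in $\mathcal{E}(g,P)$. The latter is the sum of a compact convex set and the vertical ray, so it is also the sum of that ray and the convex hull of its extreme points. Every extreme point has the form $(x,g(x))$. Let $F$ be the face that contains $x$ in its relative interior. Suppose that $u^\top\nabla^2g(x)u=-2\varepsilon<0$ for some $u$ parallel to $F$. Since $g$ is cubic,
$$g(x+\tau u)+g(x-\tau u)=2g(x)-2\varepsilon\tau^2 .$$
For small $\tau>0$, the point $(x,g(x))$ is then the midpoint of the two points $(x\pm\tau u,\ g(x\pm\tau u)+\varepsilon\tau^2)$ of $\mathcal{E}(g,P)$. This is a contradiction, so $(x,g(x))\in K_F$.
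\end{proof}

If $F$ is a vertex, $K_F$ is a segment or a point. Otherwise, choose affine coordinates $\xi\in\R^k$ on $\aff(F)$ and write
$$g(\xi)=g_0+g_1^\top\xi+\tfrac12\xi^\top Q\xi+\tfrac16\sum_{i=1}^k\xi_i\,\xi^\top T_i\xi ,$$
where $Q$ is symmetric and $(T_i)_{jl}$ is symmetric in $i,j,l$. The Hessian is $H(\xi)=Q+\sum_i\xi_iT_i$.

\begin{proposition}\label{prop:LMI}
A point $(\xi,z)$ with $\xi\in F$ and $z\le\gamma$ belongs to $K_F$ if and only if there are a symmetric matrix $X$, a vector $w$ and a scalar $\rho$ such that
\begin{gather*}
\begin{bmatrix}X&\xi\\ \xi^\top&1\end{bmatrix}\succeq0,\qquad
\begin{bmatrix}H(\xi)&w\\ w^\top&\rho\end{bmatrix}\succeq0,\\
w_i=(Q\xi)_i+\langle T_i,X\rangle\quad(i=1,\dots,k),\qquad z\ge g_0+g_1^\top\xi+\tfrac13\langle Q,X\rangle+\tfrac16\rho .
\end{gather*}
\end{proposition}
\begin{proof}
Write $H=H(\xi)$, and note that $g(\xi)=g_0+g_1^\top\xi+\frac13\xi^\top Q\xi+\frac16\xi^\top H\xi$. If $(\xi,z)\in K_F$, take $X=\xi\xi^\top$, $w=H\xi$ and $\rho=\xi^\top H\xi$.

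Conversely, the LMIs give $H\succeq0$ and $\Delta:=X-\xi\xi^\top\succeq0$. The equations for $w$ give $\xi^\top w=\xi^\top H\xi+\langle H-Q,\Delta\rangle$. Evaluating the second LMI at the vector $(\xi,-1)$, we get
$$\rho\ \ge\ 2\xi^\top w-\xi^\top H\xi\ =\ \xi^\top H\xi+2\langle H-Q,\Delta\rangle .$$
Substituting this in the last inequality yields $z\ge g(\xi)+\frac13\langle H,\Delta\rangle\ge g(\xi)$.
\end{proof}

The sets $K_F$ are bounded. Theorem~\ref{thm:env} now follows from Propositions~\ref{prop:envext} and~\ref{prop:LMI} and from Lemma~\ref{lem:closure}, applied to those $K_F$ that are nonempty.\qed

\subsection{Proof of Theorem~\ref{thm:quartic}}\label{sec:quartic}

Bodirsky, Kummer and Thom~\cite{BKT} proved that the cone of $5\times5$ copositive matrices is not SDP-representable. Let
$$C=\conv\{(u,uu^\top)\mid u\in[0,1]^5\}.$$
The copositive cone is dual to the conic hull of the projection of $C$ onto its matrix component. By Lemma~\ref{lem:closure}, $C$ is not SDP-representable.

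Let $Y$ be a symmetric $5\times5$ matrix of variables, with $15$ free entries, and define
$$q(u,Y)=\sum_{i\le j}(Y_{ij}-u_iu_j)^2\qquad\text{on }[0,1]^{20}.$$
Then $q\ge0$, and the convex hull of its zeros in the box is $C$. So the section of $\mathcal{E}(q,[0,1]^{20})$ by the hyperplane $z=0$ is $C\times\{0\}$.

Next let $g(u,Y,z)=z-q(u,Y)$ on $P=[0,1]^{21}$, and let $b\in[0,1]$. Every point of $S$ or $S^\ge$ has $z\ge b$, and the points with $z=b$ are exactly those that come from zeros of $q$. So the section of either convex hull by the hyperplane $z=b$ is $C\times\{b\}$. Sections of SDP-representable sets are SDP-representable, and the theorem follows.\qed

\end{document}
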